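\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,tikz}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Rem}[subsection]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ns}{{}^*\!}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Horofunctions of nilpotent groups of class two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely generated nilpotent group of class two acts trivially on the
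reduced horofunction boundary of each of its Cayley graphs. This settles the conjecture of
Bader and Finkelshtein in class two; it is known to fail in class three. The proof uses
ultrapowers, and it extends to finite extensions and to asymmetric word metrics. We also
show that the conjecture of Tointon and Yadin on the countability of the set of Busemann
points fails already in class two, and that this countability depends on the generating set.
\end{abstract}

\maketitle

\section{Introduction}

We study the horofunctions of word metrics on nilpotent groups by nonstandard methods.
Let $G$ be a group with a finite generating set $S$ and word length $|\cdot|$.
A horofunction is a pointwise limit of functions
\[
h_p(x)=|p^{-1}x|-|p^{-1}|,
\]
where $p$ leaves every finite subset of $G$. Limits along geodesic rays are called
Busemann points. If we identify horofunctions whose difference is bounded, we obtain the
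reduced boundary. The group $G$ acts on all of these sets.

Two conjectures predicted that nilpotent groups behave here like abelian groups. Bader and
Finkelshtein \cite{BF} conjectured that a nilpotent group acts trivially on its reduced
boundary. Tointon and Yadin \cite{TY} conjectured that a Cayley graph of polynomial growth
has only countably many Busemann points. Both statements hold for the discrete Heisenberg
group \cite{BF,BT}, and Bodart and Tashiro \cite{BT} showed that both fail for a group of
class three. This leaves the groups of class two. We decide both conjectures for this class,
with opposite answers. Our main result is the following.

\medskip
\textbf{Theorem A.}
{\em Let $G$ be a group, let $S$ be a finite set which generates $G$ as a monoid, and let
$N\subseteq G$ be a subgroup of finite index which is nilpotent of class at most two.
Then $N$ acts trivially on the reduced boundary. That is,
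\[
\sup_{x\in G}|h(gx)-h(x)|<\infty
\]
holds for every horofunction $h$ and every $g\in N$.}

\medskip
The method comes from the work of Ciobotaru, Kramer and Schwer \cite{CKS} on polyhedral
norms. They write a horofunction as $h_p$ for a single point $p$ in an ultrapower, and they
split $p$ into an infinite part, which lies in one of finitely many subspaces, and a finite
part. We use such a splitting to control the shape of geodesics.

\begin{center}
\begin{tikzpicture}[scale=0.55]
\draw[dashed,fill=gray!15] (0,0) circle(2.3);
\draw[thick] (-12,-1) -- (-7,1.6) -- (-1.3,1.6) -- (0.6,1.0) -- (1.4,-0.2);
\fill (-12,-1) circle(0.07) node[left]{$p$};
\fill (1.4,-0.2) circle(0.07) node[below]{$x$};
\fill (-0.5,-0.8) circle(0.07) node[below]{$1$};
\node at (-7,2.3) {infinite sides};
\node at (3,-1.6) {$G$};
\end{tikzpicture}
\end{center}

In class two, a geodesic from $p$ to $x$ may be replaced by a polygon with a bounded number
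of sides. Passing from $x$ to $gx$ changes the endpoint by $g$ and by the commutator of $g$
and $x$, which is large if $x$ is large. A side of the polygon can absorb, at bounded cost,
the commutator of $g$ with any piece of that side. So we have to write $x$, in the
abelianization, as a combination of pieces of sides. The infinite sides provide every
standard vector in their span. Modulo this span, the finite sides add up to $x$, with an
error which is the finite part of $p$. There are only finitely many possible spans, and so
the error is bounded independently of $x$.

The second theorem shows that the boundary is much less regular before we divide out the
bounded functions. We write $G=\gamma_1G\supseteq\gamma_2G\supseteq\cdots$ for the lower
central series.

\medskip
\textbf{Theorem B.}
{\em Suppose that the finitely generated group $G$ contains elements $a,b,c$ whose
commutators $[a,b],[b,c],[c,a]$ are linearly independent in
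$(\gamma_2G/\gamma_3G)\otimes\QQ$. Then $G$ has a finite symmetric generating set with
continuum many Busemann points. For a free nilpotent group of rank at least three and class
at least two, the standard generating set has this property.}

\medskip
As a consequence, the product of three Heisenberg groups has one Cayley graph with countably
many Busemann points and another one with uncountably many. We do not determine exactly which
groups of class two have countably many Busemann points for all generating sets.

The plan of the paper is this. Section~\ref{sec:words} fixes the notation for word metrics
and their boundaries. Section~\ref{sec:ultra} contains the nonstandard part of the argument.
In Section~\ref{sec:polygons} we compare words with polygons in the Lie algebra.
In Section~\ref{sec:reduced} we prove Theorem~A, and we show that it fails for the Engel
group and for all nonabelian free nilpotent groups of class at least three.
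Section~\ref{sec:busemann} contains the proof of Theorem~B and its consequences.

We add some remarks on earlier work. The boundaries of abelian groups were studied by
Rieffel \cite{Rieffel} and Develin \cite{Develin}, and Walsh \cite{Walsh} found finite orbits
in the boundary of every infinite finitely generated nilpotent group. Bader and Finkelshtein
treat the three-dimensional Heisenberg group by means of a discrete isoperimetric inequality.
We know of no earlier proof of their conjecture for general groups of class two.
The reduction to polygons with boundedly many sides and the rounding of polygons to words
are ideas of Stoll \cite{Stoll}. We prove the versions that we need, which allow finite
extensions and a central error term. Cutting a word into loops of a Schreier graph is a
standard device, see \cite{Benson,Bodart}. The estimate in Proposition~\ref{Engel} is
modelled on Bodart's proof \cite{Bodart} that Stoll's comparison fails in the Engel group.
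Finite words with rapidly changing block lengths which are determined by their subwords of
length two appear in the work of Lejeune, Rigo and Rosenfeld \cite{LRR}.
Lemma~\ref{Rigid} is a variant of their construction.


\section{Word metrics and their boundaries}\label{sec:words}

In this section we collect the basic definitions. Let $G$ be a group, and let $S\subseteq G$
be a finite set which generates $G$ as a monoid. We let $|g|$ denote the length of a shortest
word over $S$ that represents $g$. Then $\delta(p,x)=|p^{-1}x|$ is a left invariant
asymmetric metric on $G$. It is a metric if $S$ is \emph{symmetric}, that is, if $S=S^{-1}$.
For all $u,g,v\in G$ we have
\begin{equation}\label{triangle}
-|u^{-1}|-|v^{-1}|\leq|ugv|-|g|\leq|u|+|v|.
\end{equation}
Our convention for commutators is $[x,y]=xyx^{-1}y^{-1}$.

\begin{Def}
For $p\in G$ we put $h_p(x)=\delta(p,x)-\delta(p,1)$. A \emph{horofunction} is a pointwise
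limit of a sequence $(h_{p_n})_{n\in\NN}$, where $p_n$ leaves every finite subset of $G$.
The set $\partial G$ of all horofunctions is the \emph{boundary}. The group $G$ acts on it by
\[
(gh)(x)=h(g^{-1}x)-h(g^{-1}).
\]
The \emph{reduced boundary} is the quotient of $\partial G$ by the equivalence relation of
having bounded difference.
\end{Def}

Thus $g$ fixes the class of $h$ if and only if $x\longmapsto h(gx)-h(x)$ is bounded.

Assume now that $S$ is symmetric. A \emph{geodesic ray} is a sequence $(p_n)_{n\in\NN}$ with
$\delta(p_m,p_n)=n-m$ for $m\leq n$. For each $x\in G$ the sequence $\delta(p_n,x)-n$ is
non-increasing and bounded below. Hence $h_{p_n}$ converges, and the limit is called the
\emph{Busemann point} of the ray.

\begin{Lem}\label{UniqueRay}
Let $S$ be symmetric, and let $(p_n)$ and $(p_n')$ be geodesic rays with $p_0=p_0'=1$ and with
the same Busemann point. Suppose that for infinitely many $n$ there is only one geodesic from
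$1$ to $p_n$. Then the two rays are equal.
\end{Lem}
\begin{proof}
Let $h$ be the common Busemann point and fix $m$. The second ray shows that $h(p_m')=-m$.
Since word lengths are integers, we have $\delta(p_n,p_m')=n-m$ for all large $n$.
So $p'_m$ lies on a geodesic from $1$ to $p_n$, at distance $m$ from $1$. For a suitable $n$
this geodesic is unique, whence $p_m'=p_m$.
\end{proof}


\section{Centers in the ultrapower}\label{sec:ultra}

We fix a free ultrafilter on $\NN$ and write $\ns X$ for the corresponding ultrapower of a
set $X$. We view $X$ as a subset of $\ns X$ and call its elements \emph{standard}. Maps extend
to ultrapowers, and we keep their names. By \L o\'s' Theorem, a first-order statement about a
structure remains true in its ultrapower. An element of $\ns\RR$ is \emph{finite} if its
absolute value is bounded by a real number, and \emph{infinite} otherwise. A vector in the
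ultrapower of a Euclidean vector space is finite if its norm is finite.

The next lemma is the discrete case of the description of horofunctions in
\cite[Section~5]{CKS}.

\begin{Lem}\label{Center}
For every $h\in\partial G$ there is a point $p\in\ns G$ such that
$h(x)=|p^{-1}x|-|p^{-1}|$ holds for all $x\in G$.
\end{Lem}
\begin{proof}
Let $h=\lim h_{p_n}$. For each $x$ we have $h_{p_n}(x)=h(x)$ for almost all $n$. So the point
$p$ represented by the sequence $(p_n)$ has the required property.
\end{proof}

We will apply the following result in the abelianization. The essential point is that the
constant does not depend on $x$.

\begin{Prop}\label{Splitting}
Let $V$ be a finite dimensional Euclidean vector space, let $A\subseteq V$ be finite, and let
$q\in\ns V$. Then there is a real number $R$ with the following property. Suppose that
$x\in V$ and $k\in\NN$ are standard and that
\[
q+x=\lambda_1v_1+\cdots+\lambda_kv_k,
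\]
with $v_j\in A$ and $0\leq\lambda_j\in\ns\RR$. Then there are $\mu_1,\ldots,\mu_k\in\ns\RR$ with
\[
|\mu_j|\leq\lambda_j\quad\text{ and }\quad\|x-(\mu_1v_1+\cdots+\mu_kv_k)\|\leq R.
\]
\end{Prop}
\begin{proof}
For a subspace $U\subseteq V$, let $\pr_U$ and $\pr_U^\perp$ denote the orthogonal projections
onto $U$ and $U^\perp$. Only finitely many subspaces $U$ are spanned by subsets of $A$.
We choose a real number $R\geq0$ such that $\|\pr_U^\perp(q)\|\leq R$ holds for all those
among them for which $\pr_U^\perp(q)$ is finite.

Given $x$ and the $\lambda_j,v_j$, we put
\[
J=\{j\mid\lambda_j\text{ is infinite}\},\qquad U=\operatorname{span}\{v_j\mid j\in J\},
\qquad f=\sum_{j\notin J}\lambda_jv_j.
\]
The vector $f-x$ is finite, and $q-(f-x)\in\ns U$. Hence $\pr_U^\perp(q)=\pr_U^\perp(f-x)$ is
finite, and therefore its norm is at most $R$.

The vector $\pr_U(x-f)\in\ns U$ is finite as well. We expand it in a basis of $U$ chosen from
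the $v_j$ with $j\in J$, and we obtain $\pr_U(x-f)=\sum_{j\in J}\mu_jv_j$ with finite
coefficients. In particular $|\mu_j|\leq\lambda_j$ for $j\in J$. For $j\notin J$ we put
$\mu_j=\lambda_j$. Then $x-\sum_j\mu_jv_j=\pr_U^\perp(x-f)$, and the claim follows.
\end{proof}


\section{Polygons}\label{sec:polygons}

Throughout this section $G$, $S$ and $N$ are as in Theorem~A. The torsion elements of the
finitely generated nilpotent group $N$ form a finite normal subgroup. By Malcev's Theorem
\cite[Ch.~II]{Raghunathan}, the quotient is a cocompact lattice in a simply connected
nilpotent Lie group of class at most two. We identify this Lie group with its Lie algebra
$\fn$, so that
\[
X\cdot Y=X+Y+\tfrac12[X,Y]\quad\text{ and }\quad X\cdot Y=Y\cdot X\cdot[X,Y].
\]
We obtain a homomorphism $\iota:N\longrightarrow(\fn,\cdot)$ under which every bounded set has
a finite preimage.

We put $V=\fn/[\fn,\fn]$, and we fix Euclidean norms on $\fn$ and $V$. For $x\in N$ we let
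$\bar x\in V$ denote the image of $\iota(x)$. The bracket induces an alternating map
$V\times V\longrightarrow[\fn,\fn]$, and $\iota([x,y])=[\bar x,\bar y]$.
We fix $e_1,\ldots,e_r\in N$ such that $\bar e_1,\ldots,\bar e_r$ is a basis of $V$.

\begin{Def}
A \emph{loop} is a pair $(u,w)$ of words over $S$, both of length at most $[G:N]$, such that
$w$ is nonempty and $Nuw=Nu$. Its \emph{value} is $uwu^{-1}\in N$ and its \emph{weight} is the
length of $w$. Let $\cA$ denote the finite set of all loops. We use the same letter for a loop
$a\in\cA$ and for its value, and we write $\ell(a)$ for its weight.

A \emph{polygon} with $k$ sides is a sequence $(\lambda_1,a_1),\ldots,(\lambda_k,a_k)$ with
$a_j\in\cA$ and real numbers $\lambda_j\geq0$. Its \emph{weight} is
$\sum_j\lambda_j\ell(a_j)$, and its \emph{endpoint} is
\begin{equation}\label{endpoint}
(\lambda_1\iota(a_1))\cdots(\lambda_k\iota(a_k))
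=\sum_j\lambda_j\iota(a_j)+\frac12\sum_{i<j}\lambda_i\lambda_j[\bar a_i,\bar a_j].
\end{equation}
\end{Def}

Since $(uwu^{-1})^t=uw^tu^{-1}$, there is a constant $c_0$ such that
\begin{equation}\label{powers}
|a^t|\leq t\ell(a)+c_0\quad\text{ for all }a\in\cA\text{ and }t\in\NN.
\end{equation}

\begin{Lem}\label{Loops}
For every $g\in N$ there is a polygon of weight $|g|$ with endpoint $\iota(g)$.
\end{Lem}
\begin{proof}
A shortest word for $g$ traces a closed path in the Schreier graph on the cosets $Nx$, based
at $N$. We claim that each prefix of this word is equal in $G$ to a product $a_1\cdots a_mu$,
where the $a_i$ are loops, the word $u$ traces a path without repeated vertices starting at
$N$, and the weights of the $a_i$ and the length of $u$ add up to the length of the prefix.

This is clear for the empty prefix. Let $s$ be the next letter. If $us$ has no repeated vertex,
we replace $u$ by $us$. Otherwise $us=u'w$, where $u'$ is the prefix of $u$ that leads to the
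repeated vertex. Then $(u',w)$ is a loop and $us=(u'wu'^{-1})u'$. This proves the claim.
For the whole word the path $u$ ends at $N$, and so $u$ is empty.
\end{proof}

We put $k_0=\#\cA\cdot(1+\dim[\fn,\fn])$. The following lemma is essentially due to Stoll.

\begin{Lem}\label{FewSides}
For every polygon there is a polygon with $k_0$ sides which has the same endpoint and the
same weight.
\end{Lem}
\begin{proof}
Sides with $\lambda_j=0$ may be deleted or added. Suppose that there are more than $k_0$
sides, and that all $\lambda_j$ are positive. Then there is a loop $a$ such that
$J=\{j\mid a_j=a\}$ has more than $1+\dim[\fn,\fn]$ elements. We replace $\lambda_j$ by
$\lambda_j+\eps_j$ for $j\in J$, where $\sum_{j\in J}\eps_j=0$. This changes neither the
weight nor the first sum in (\ref{endpoint}). Since $[\bar a,\bar a]=0$, the second sum changes
by a linear function of $\eps$, with values in $[\fn,\fn]$. For dimension reasons this function
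vanishes at some $\eps\neq0$. One of the $\eps_j$ is negative, so we can scale $\eps$ in such a
way that all new coefficients are nonnegative and one of them is zero. This removes a side,
and the claim follows by induction.
\end{proof}

Next we show that a side can absorb commutators.

\begin{Lem}\label{Absorb}
For every $D\in\NN$ there is a constant $c$ such that
\[
\big|a^n[e_1,a]^{m_1}\cdots[e_r,a]^{m_r}\big|\leq n\ell(a)+c
\]
holds for all $a\in\cA$, all $n\in\NN$ and all integers $m_i$ with $|m_i|\leq Dn$.
\end{Lem}
\begin{proof}
Commutators in $N$ are central and bimultiplicative. With $B=rD$ we may therefore write the
product of the commutators as $[f_1,a]^{t_1}\cdots[f_B,a]^{t_B}$, where each $f_i$ is one of
$e_1^{\pm1},\ldots,e_r^{\pm1}$ and $0\leq t_1\leq\cdots\leq t_B\leq n$. Repeated use of
$fa^tf^{-1}=a^t[f,a]^t$ shows that the element in question equals
\[
f_B\cdots f_1\,a^{t_1}f_1^{-1}\,a^{t_2-t_1}f_2^{-1}\cdots a^{t_B-t_{B-1}}f_B^{-1}\,a^{n-t_B}.
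\]
Here we have $B+1$ powers of $a$, whose exponents are nonnegative and add up to $n$, and $2B$
further factors from a fixed finite set. The claim follows from (\ref{powers}).
\end{proof}

\begin{Prop}\label{Rounding}
For every $k\in\NN$ and every real $C>0$ there is a real number $C'$ such that the following
holds. Let $(\lambda_1,a_1),\ldots,(\lambda_k,a_k)$ be a polygon with endpoint $X$ and weight
$L$. Suppose that $g\in N$ satisfies
\[
\iota(g)=X\cdot Y\cdot\Big(\sum_{j=1}^k\lambda_j[v_j,\bar a_j]\Big),
\]
where $Y\in\fn$ and $v_1,\ldots,v_k\in V$ have norm at most $C$. Then $|g|\leq L+C'$.
\end{Prop}
\begin{proof}
In this proof, `bounded' means bounded in terms of $k$, $C$ and the data fixed in this section.
We write $\lambda_j=n_j+\theta_j$, with $n_j\in\NN$ and $0\leq\theta_j<1$. Then
$\lambda_j\iota(a_j)=\iota(a_j^{n_j})\cdot(\theta_j\iota(a_j))$. Moving $\theta_i\iota(a_i)$ to
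the right past $\iota(a_j^{n_j})$, for $i<j$, produces the central factor
$\theta_in_j[\bar a_i,\bar a_j]$. Hence
\[
\iota(g)=\iota(a_1^{n_1}\cdots a_k^{n_k})\cdot Y'\cdot\Big(\sum_jn_j[w_j,\bar a_j]\Big),
\]
where
\[
w_j=v_j+\sum_{i<j}\theta_i\bar a_i\quad\text{ and }\quad
Y'=(\theta_1\iota(a_1))\cdots(\theta_k\iota(a_k))\cdot Y\cdot
\Big(\sum_j\theta_j[v_j,\bar a_j]\Big)
\]
are bounded. We expand $w_j=\sum_ic_{ij}\bar e_i$, and we choose a bounded integer $D$ with
$|c_{ij}|\leq D$ for all $i,j$. Let $m_{ij}$ be the integer obtained by rounding $c_{ij}n_j$
towards zero, so that $|m_{ij}|\leq Dn_j$. We put
\[
g_j=a_j^{n_j}[e_1,a_j]^{m_{1j}}\cdots[e_r,a_j]^{m_{rj}}\quad\text{ and }\quad g'=g_1\cdots g_k.
\]
Then $|g'|\leq L+kc$ by Lemma~\ref{Absorb}. Moreover
\[
\iota(g'^{-1}g)=Y'+\sum_{i,j}(c_{ij}n_j-m_{ij})[\bar e_i,\bar a_j]
\]
is bounded. So $g'^{-1}g$ lies in a finite subset of $N$ which depends only on $k$ and $C$,
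and $|g|\leq|g'|+|g'^{-1}g|$ gives the claim.
\end{proof}

\begin{Rem}
The case $Y=0$ and $v_j=0$, together with Lemmas~\ref{Loops} and~\ref{FewSides}, shows that
$|g|$ differs by a bounded amount from the infimum of the weights of the polygons with endpoint
$\iota(g)$. For $G=N$ and $S=S^{-1}$ this is Stoll's theorem \cite{Stoll}.
\end{Rem}


\section{The reduced boundary}\label{sec:reduced}

We keep the notation of the previous section. Theorem~A will follow from an estimate in the
ultrapower.

\begin{Prop}\label{Main}
Let $q\in\ns N$ and $g\in N$. Then there is a real number $C'$ such that
\[
|qgx|\leq|qx|+C'\quad\text{ holds for all }x\in N.
\]
\end{Prop}
\begin{proof}
Let $R$ be the constant from Proposition~\ref{Splitting}, for the finite set
$\{\bar a\mid a\in\cA\}$ and the vector $\bar q\in\ns V$. We choose a real number
$C>\|\bar g\|$ such that $\|\iota(g)+[\bar g,y]\|\leq C$ holds for all $y\in V$ with
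$\|y\|\leq R$. Let $C'$ be the constant from Proposition~\ref{Rounding}, for $k_0$ and $C$.
None of these constants involves $x$.

Let $x\in N$. Lemmas~\ref{Loops} and~\ref{FewSides} together form a first-order statement,
since $k_0$ is fixed. By \L o\'s' Theorem there are loops $a_1,\ldots,a_{k_0}\in\cA$ and
nonnegative $\lambda_j\in\ns\RR$ such that
\[
\iota(qx)=(\lambda_1\iota(a_1))\cdots(\lambda_{k_0}\iota(a_{k_0}))
\quad\text{ and }\quad|qx|=\sum_j\lambda_j\ell(a_j).
\]
In $\ns V$ the first equation reads $\bar q+\bar x=\sum_j\lambda_j\bar a_j$.
By Proposition~\ref{Splitting} we can write
\[
\bar x=y+\sum_j\mu_j\bar a_j,\quad\text{ with }|\mu_j|\leq\lambda_j\text{ and }\|y\|\leq R.
\]
We put $v_j=\frac{\mu_j}{\lambda_j}\bar g$ if $\lambda_j\neq0$, and $v_j=0$ otherwise. We also
put $Y=\iota(g)+[\bar g,y]$. Then $Y$ and the $v_j$ have norm at most $C$, and
\[
\iota(qgx)=\iota(qx)\cdot\iota(g)\cdot[\bar g,\bar x]
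=\iota(qx)\cdot Y\cdot\Big(\sum_j\lambda_j[v_j,\bar a_j]\Big).
\]
For the fixed numbers $k_0$, $C$ and $C'$, Proposition~\ref{Rounding} is again a first-order
statement. It therefore holds in the ultrapower, and it gives $|qgx|\leq|qx|+C'$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $h\in\partial G$, let $p\in\ns G$ be as in Lemma~\ref{Center}, and let $g\in N$.
We choose a finite set $T\subseteq G$ with $G=TN=NT$. Then $p^{-1}=tq$ for some $t\in T$ and
$q\in\ns N$.

Given $x\in G$, we write $x=x't'$ with $x'\in N$ and $t'\in T$. Then
\[
h(gx)-h(x)=|tqgx't'|-|tqx't'|.
\]
By (\ref{triangle}), this differs from $|qgx'|-|qx'|$ by at most a real constant which depends
only on $T$. Proposition~\ref{Main} bounds $|qgx'|-|qx'|$ from above, uniformly in $x'$.
The same proposition for the element $g^{-1}$, applied at the point $gx'$, bounds it from below.
\end{proof}

\begin{Cor}
If a finitely generated group is virtually nilpotent of class at most two, then its action on
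the reduced boundary of any word metric factors through a finite group.
\end{Cor}

One cannot expect a trivial action of the whole group, as the infinite dihedral group shows.
The bound on the class is also sharp. Bodart and Tashiro \cite{BT} proved this for the free
nilpotent group of rank two and class three. We give a short argument which covers a smaller
group and all higher classes.

To a piecewise linear path in the $(t,y)$-plane which starts at the origin we assign its
endpoint $(t,y)$ and the integrals $z=\int y\,dt$ and $w=\int y^2dt$. Concatenation of paths
gives the group law
\[
(t,y,z,w)(t',y',z',w')=(t+t',\,y+y',\,z+z'+yt',\,w+w'+2yz'+y^2t')
\]
on $\RR^4$. This group is nilpotent of class three. The \emph{Engel group} $E$ is the subgroup
generated by the line segments $a$ and $b$ with endpoints $(1,1)$ and $(1,-1)$.

\begin{Prop}\label{Engel}
Let $G$ be the Engel group, or a free nilpotent group of finite rank at least two and class at
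least three, with its standard symmetric generating set. Then $G$ has an infinite orbit in the
reduced boundary.
\end{Prop}
\begin{proof}
There is a homomorphism $G\longrightarrow E$ which maps two of the generators to $a$ and $b$,
and the others to $1$. We call these two generators $a$ and $b$ as well, and we consider the
functions $t$ and $\Theta=w-z+t/6$ on $G$. A word traces a path in the plane. A letter $a$ or
$b$ which crosses the strip $i\leq y\leq i+1$ contributes
\[
\int_i^{i+1}\big(y^2-y+\tfrac16\big)\,dy=i^2
\]
to $\Theta$, and a letter $a^{-1}$ or $b^{-1}$ which crosses this strip contributes $-i^2$.

Let $g\in G$ and put $m=|g|-t(g)\geq0$. In a shortest word for $g$, at most $m$ letters are
different from $a$ and $b$. Let $K$ be the largest value of $|i|$ for a strip crossed by this
word, or $K=0$ if there is none. Each of the values $1,\ldots,K$ occurs, whence
\begin{equation}\label{cubic}
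\Theta(g)\geq(1^2+\cdots+K^2)-2mK^2\geq\tfrac13K^3-2mK^2\geq-72m^3.
\end{equation}
Words in $a$ and $b$ are geodesic, because $t(g)\leq|g|$. So
$h(x)=\lim_M(|(ab)^Mx|-2M)$ is a Busemann point, and $h((ab)^{-n})=-2n$. For $k\geq1$ the element
$g=(ab)^Ma^k(ab)^{-n}$ has $t(g)=2M+k-2n$ and $\Theta(g)\leq k^3-2nk^2$. For $n\geq k$ we
conclude from (\ref{cubic}) that
\[
h(a^k(ab)^{-n})-h((ab)^{-n})\geq\Big(\frac{2nk^2-k^3}{72}\Big)^{1/3}.
\]
This is unbounded in $n$. Hence no power $a^k$ with $k\geq1$ fixes the class of $h$.
\end{proof}


\section{Busemann points}\label{sec:busemann}

In this section all generating sets are symmetric. We begin with a result on words over the
alphabet $\{a,b,c\}$, which we call \emph{positive} words. For different letters $x,y$ we let
$N_{xy}(w)$ denote the number of pairs of positions $i<j$ at which $w$ has the letters $x$
and $y$, in this order.

\begin{Def}
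A positive word $w$ is \emph{rigid} if the only rearrangement $w'$ of $w$ with
\begin{equation}\label{descents}
N_{ba}(w')\leq N_{ba}(w),\qquad N_{cb}(w')\leq N_{cb}(w),\qquad N_{ac}(w')\leq N_{ac}(w)
\end{equation}
is $w$ itself. A finite or infinite word $a^{n_1}b^{n_2}c^{n_3}a^{n_4}b^{n_5}\cdots$ is
\emph{lacunary} if $n_j>(n_1+\cdots+n_{j-1})^3$ holds for all $j\geq1$.
\end{Def}

\begin{Lem}\label{Rigid}
Every finite lacunary word is rigid.
\end{Lem}
\begin{proof}
We use induction on the number of blocks, the case of one block being trivial. Rigidity is
invariant under cyclic permutations of the alphabet. After renaming the letters we may thus
write $w=vc^n$ and $v=ub^s$, where $v$ is rigid, $u$ has length $l$, and $s>l^3$. Suppose that
$v$ contains $\alpha$ letters $a$, $\beta$ letters $b$ and $k$ letters $c$. We have $k\leq l$
and $N_{ba}(w)=N_{ba}(u)\leq l^2/4$. Therefore
\begin{equation}\label{big}
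\beta\geq s>(k+1)N_{ba}(w).
\end{equation}

Let $w'$ be a rearrangement of $w$ which satisfies (\ref{descents}). Assume that some letter
$a$ in $w'$ is preceded by $k+1$ letters $c$. It is preceded by at most $N_{ba}(w)$ letters
$b$, so it is followed by at least $\beta-N_{ba}(w)$ of them. By (\ref{big}) we obtain
\[
N_{cb}(w')\geq(k+1)(\beta-N_{ba}(w))>k\beta\geq N_{cb}(w),
\]
which is a contradiction. Hence every $a$ in $w'$ precedes the last $n$ letters $c$.

We delete these $n$ letters from $w'$ and obtain a rearrangement $v'$ of $v$. It satisfies
\begin{align*}
N_{ba}(v')&=N_{ba}(w')\leq N_{ba}(w)=N_{ba}(v),\\
N_{ac}(v')&=N_{ac}(w')-n\alpha\leq N_{ac}(w)-n\alpha=N_{ac}(v),\\
N_{cb}(v')&\leq N_{cb}(w')\leq N_{cb}(w)=N_{cb}(v).
\end{align*}
Since $v$ is rigid, $v'=v$. So equality holds throughout the last line, and none of the deleted
letters precedes a letter $b$ in $w'$. Thus they form a suffix, and $w'=vc^n=w$.
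\end{proof}

\begin{Prop}\label{Continuum}
Let $S$ be a finite symmetric generating set of $G$, and let $a,b,c\in S$. Assume the following.
\begin{enumerate}[\rm(i)]
\item The commutators $[a,b],[b,c],[c,a]$ are linearly independent in
$(\gamma_2G/\gamma_3G)\otimes\QQ$.
\item There is a homomorphism $\phi:G\longrightarrow\RR$ with $\phi(a)=\phi(b)=\phi(c)=1$, and
with $\phi(s)<1$ for all other $s\in S$.
\end{enumerate}
Then the infinite lacunary words are geodesic rays with pairwise different Busemann points.
\end{Prop}
\begin{proof}
By (ii) every positive word is geodesic, and every other geodesic word for the same element is
positive. Suppose that two positive words $w,w'$ represent the same element of $G$.

The commutator induces an alternating bilinear map on $(G/\gamma_2G)\otimes\QQ$. So (i) implies
that $a,b,c$ are linearly independent in this vector space. Hence $w'$ is a rearrangement of
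$w$. If the letters $a,b,c$ occur $\alpha,\beta,\kappa$ times, then
\[
w\equiv a^\alpha b^\beta c^\kappa\,[b,a]^{N_{ba}(w)}\,[c,b]^{N_{cb}(w)}\,
[c,a]^{\alpha\kappa-N_{ac}(w)}\pmod{\gamma_3G},
\]
and similarly for $w'$. By (i), all three inequalities in (\ref{descents}) hold with equality.

It follows from Lemma~\ref{Rigid} that a finite lacunary word is the only geodesic word for the
element which it represents. An infinite lacunary word has infinitely many such prefixes, and
the claim follows from Lemma~\ref{UniqueRay}.
\end{proof}

\begin{proof}[Proof of Theorem~B]
There are continuum many infinite lacunary words, and $\partial G\subseteq\ZZ^G$ has at most
this cardinality. So it suffices to arrange the hypotheses of Proposition~\ref{Continuum}.

As we noted in its proof, $a,b,c$ are linearly independent in $(G/\gamma_2G)\otimes\QQ$.
Hence there is a homomorphism $\psi:G\longrightarrow\RR$ with $\psi(a)=\psi(b)=\psi(c)=1$.
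Let $S_0$ be any finite symmetric generating set, and let $k$ be a positive integer with
$k>\psi(s)$ for all $s\in S_0$. Passing to $a^k,b^k,c^k$ multiplies the three commutators by
$k^2$. So the proposition applies to these elements, with
$S=S_0\cup\{a^{\pm k},b^{\pm k},c^{\pm k}\}$ and $\phi=\psi/k$.

In a free nilpotent group we take for $a,b,c$ three of the free generators, and we let $\phi$
vanish on the remaining ones.
\end{proof}

Let $H$ denote the three-dimensional discrete Heisenberg group, with standard generators $x,y$.
Bodart and Tashiro \cite{BT} proved that $H$ has only countably many Busemann points, for every
finite symmetric generating set.

\begin{Cor}
The group $H\times H\times H$ has a Cayley graph with countably many Busemann points, and a
Cayley graph with continuum many Busemann points.
\end{Cor}
\begin{proof}
The commutators of the elements
\[
a=(x,1,y),\qquad b=(y,x,1),\qquad c=(1,y,x)
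\]
form a basis of the commutator subgroup. So Theorem~B provides the second Cayley graph.

For the first one we take the union of the standard generating sets of the three factors. Then
the word length is the sum of the word lengths of the components. A geodesic ray projects to a
finite geodesic or to a geodesic ray in each factor, after repetitions have been removed. Hence
its Busemann point is a sum of three functions on the factors, each of which is a Busemann point
of $H$ or a function $h_p$ with $p\in H$. There are only countably many such sums.
\end{proof}

Finally we show that the reduced boundary need not distinguish the Busemann points constructed
above.

\begin{Prop}
Let $G$ be the free nilpotent group of class two on $a,b,c$, with its standard symmetric
generating set, and let $\phi$ be the total exponent sum. There is a constant $C'$ such that the
Busemann point $h$ of every infinite lacunary word satisfies
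\[
-\phi\leq h\leq-\phi+C'.
\]
In particular, one point of the reduced boundary contains continuum many Busemann points.
\end{Prop}
\begin{proof}
Let $(p_n)$ be the ray and let $x\in G$. Then $h(x)$ is the limit of the non-increasing sequence
$|x^{-1}p_n|-n$, and $|x^{-1}p_n|\geq n-\phi(x)$. This gives the first inequality.

Let $p_l$ be the endpoint of a block of letters $c$, and let $a^nb^{n'}c^{n''}$ be the next three
blocks. We collect the letters in $x^{-1}p_l$. If $l$ is large enough, we obtain
\[
x^{-1}p_l=a^\alpha b^\beta c^\kappa\,[b,a]^i[c,a]^j[c,b]^k,
\]
with $\alpha,\beta,\kappa\geq0$ and $|i|,|j|,|k|\leq(l+|x|)^2\leq l^3$. We put $M=l+n+n'+n''$.
Then
\[
\iota(x^{-1}p_M)=\iota(a^\alpha b^\beta c^\kappa a^nb^{n'}c^{n''})\cdot
\big(n[v,\bar a]+n'[v',\bar b]\big),
\]
where $v=(i\bar b+j\bar c)/n$ and $v'=k\bar c/n'$. Since $n,n'>l^3$, the norms of $v$ and $v'$
are bounded independently of $x$ and of the ray. The first factor on the right is the endpoint
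of a polygon with six sides and weight $M-\phi(x)$. Proposition~\ref{Rounding}, for $N=G$, shows
that $h(x)\leq|x^{-1}p_M|-M\leq-\phi(x)+C'$.
\end{proof}

\end{document}
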